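# An elementary proof of the classification of linear division sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granville showed that every linear division sequence of integers is the product of a periodic sequence, a power sequence, an exponential sequence and finitely many polynomially generated sequences. Both of his proofs rest on the Hadamard quotient theorem and on the Ritt–Gourin–MacColl factorisation theory. We give a short, self-contained proof that uses only textbook facts. Its main step is a one-page determinant argument, which also proves the Hadamard quotient theorem for integer sequences. We also make a necessary correction to the statement: for a recurrence of period $M$, the factorisation has modulus $2M$ in general.

## 1. Introduction

A *linear division sequence* (LDS) is a sequence of integers $(u_n)_{n\ge1}$ such that $u_m\mid u_n$ whenever $m\mid n$, and which satisfies a linear recurrence with integer coefficients and nonzero characteristic roots $\alpha_i$. Thus
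$$u_n=\sum_i g_i(n)\alpha_i^n,\qquad g_i\in\overline{\mathbb Q}[x].$$
Let $\Gamma$ be the multiplicative group generated by the $\alpha_i$. Its torsion subgroup is the group $\mu_M$ of $M$th roots of unity, for some $M$. Following Granville [G], we call $M$ the *period* of $(u_n)$.

### The theorem

We recall Granville's three basic types of LDS with a given modulus $N$. Put $d=(n,N)$.

**Power LDS.** This is $(n/d)^{e_d}$, where the integers $e_d$ satisfy $0\le e_d\le e_D$ for $d\mid D\mid N$.

**Exponential LDS.** Its value at $n=a+kN$ (with $1\le a\le N$, $k\ge0$) is $\tau_a^k$. The $\tau_a$ are nonzero integers with $\tau_a\mid\tau_b^{\,j}$ whenever $j\ge1$ and $b\equiv ja\pmod N$. As in [G, §7.2], they may be negative.

**Polynomially generated LDS.** Take integers $h(d,\zeta,s)\ge0$, almost all zero, with $h(d,\zeta,s)\le h(D,\zeta,s)$ for $d\mid D\mid N$. Put
$$\ell_n(t)=\operatorname*{lcm}_{\zeta\in\mu_N,\ s\ge1}\bigl(1-(\zeta t^s)^n\bigr)^{h(d,\zeta,s)},\qquad \ell_n(0)=1.\tag{1}$$
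Let $f_n=\pi_n\ell_n$, where $(\pi_n(t))$ is a division sequence of polynomials of period $N$ whose zeros and constant terms are roots of unity. Let $F_n(X,Y)$ be the homogenisation of $f_n$. Take $\alpha,\beta\in\overline{\mathbb Q}^{\,*}$ with $\alpha/\beta$ not a root of unity. Let $H\subset\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ be a nonempty set of minimal size such that $\prod_{\sigma\in H}\sigma(F_n(\alpha,\beta))\in\mathbb Z$ for all $n$ and, as ideals,
$$\prod_{\sigma\in H}(\sigma\alpha,\sigma\beta)=(q)\quad\text{for some positive integer }q.\tag{2}$$
The sequence is
$$v_n=q^{-\deg f_n}\prod_{\sigma\in H}\sigma\bigl(F_n(\alpha,\beta)\bigr).\tag{3}$$

**Theorem 1.** *Every LDS of period $M$ is the product of*

- *a periodic sequence of rationals, of period $2M$;*
- *a power LDS of modulus $M$;*
- *an exponential LDS of modulus $2M$;*
- *finitely many polynomially generated LDS's of modulus $2M$, in each of which the lcm (1) has modulus $M$.*

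This is [G, Theorem 1]. Repeated roots, degenerate recurrences and vanishing terms are all allowed. Two comments on the formulation are needed.

First, the arXiv version of [G] has $M$ in place of $2M$ throughout. In that form the statement fails for the Lucas sequence with roots $1\pm\sqrt{-5}$, as we show in §6. Over $\overline{\mathbb Q}$ the modulus $M$ does suffice (Proposition 3).

Second, Granville normalises (3) to $v_n/v_{(n,N)}$. This changes only the periodic rational factor, so Theorem 1 holds with either convention. We divide after taking the lcm, as in [G, §1].

### Previous work

The problem goes back to Hall [H]. Bézivin, Pethő and van der Poorten [BPP] showed that an LDS divides a product of Lucas-type sequences and a power of $n$. Barbero [B] gave an easier proof of this using Vandermonde determinants. Koshkin [K] determined the polynomials with $f(t)\mid f(t^n)$ for all $n$.

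The classification itself is due to Granville, and his two proofs are the only ones I know. Each uses the Ritt–Gourin–MacColl theory and the Hadamard quotient theorem. The latter was proved by Pourchet and van der Poorten through an intricate $p$-adic construction [P, vdP, R]. Corvaja and Zannier [CZ] proved a stronger result using the Subspace Theorem; see [NR, N] for recent developments.

### What is new

Our proof uses none of these results.

1. We prove the quotient theorem directly (§2). The auxiliary sequences are those of Corvaja and Zannier [CZ]. The new point is that one determinant and Liouville's inequality can replace the Subspace Theorem, in the manner of the familiar gap principle.
2. The Ritt–Gourin–MacColl theory is replaced by a few lines using the Nullstellensatz (§3). This is a geometric form of the Vandermonde idea in [B] and [G, §5].
3. The exponents in (1) are given by an explicit formula, and the descent to $\mathbb Z$ comes from an explicit symmetric product (§4). No lifting-the-exponent estimates are needed.

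Besides unique factorisation and the Nullstellensatz, we use four standard facts. Here $K$ is a number field, and its absolute values extend the usual or the $p$-adic ones on $\mathbb Q$.

- **Independence.** A nonempty sum $\sum p_i(k)\theta_i^k$, with nonzero polynomials $p_i$ and distinct $\theta_i\neq0$, does not vanish for all large $k$.
- **Kronecker.** If $\xi\in K^*$ is not a root of unity, then $|\xi|_w\ne1$ for some absolute value $w$.
- **Liouville.** If $\xi\ne0$ is an integer of $K$ whose complex conjugates have modulus at most $Y$, then $|\xi|_w\ge Y^{-[K:\mathbb Q]}$ for every $w$. (Take the norm.)
- **Schur.** $K$ has infinitely many prime ideals whose residue field has prime order. (A nonconstant integer polynomial has a root modulo infinitely many primes.)

## 2. The quotient lemma

Fix multiplicatively independent $\gamma_1,\dots,\gamma_r\in\overline{\mathbb Q}^{\,*}$ and put
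$$R=\overline{\mathbb Q}[x,y_1^{\pm1},\dots,y_r^{\pm1}],\qquad A[n]=A(n,\gamma_1^n,\dots,\gamma_r^n)\quad(A\in R).$$
The ring $R$ has unique factorisation, and its units are the $cy^{\mathbf a}$ with $c\ne0$ and $\mathbf a\in\mathbb Z^r$. The shifted sequence $A[n+j]$ comes from the element $A(x+j,\gamma_1^jy_1,\dots,\gamma_r^jy_r)$ of $R$. Applying independence to a product gives:

$(*)$ *Given finitely many nonzero $A_i\in R$, every infinite arithmetic progression of positive integers contains infinitely many $n$ with all $A_i[n]\ne0$.*

In particular, an element of $R$ is determined by its values on any such progression.

**Lemma 2.** *Let $A,B\in R$ with $B\neq0$, let $\mathcal P=\{a,a+M,a+2M,\dots\}$ with $a,M\ge1$, and let $C\ge1$. Suppose that for every $n\in\mathcal P$ with $B[n]\ne0$, the quotient $z_n=A[n]/B[n]$ is a rational integer with $|z_n|\le C^n$. Then $B$ divides $A$ in $R$.*

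*Proof.* Call $n\in\mathcal P$ *good* if $B[n]\neq0$. Now cancel the common factors of $A$ and $B$, keeping the same set of good $n$. For good $n$ we still have $A[n]=z_nB[n]$. Suppose that $B$ is not a unit. Let $K$ be a number field containing the $\gamma_i$ and the coefficients of $A$ and $B$.

**Case 1: at least two different powers $y^{\mathbf a}$ occur in $B$.**

By Kronecker's theorem, there is an absolute value $w$ of $K$ for which the corresponding numbers $|\gamma^{\mathbf a}|_w$ are not all equal. Call $|\gamma^{\mathbf a}|_w$ the *size* of the monomial $x^ly^{\mathbf a}$. After multiplying $A$ and $B$ by a monomial in $y$, we can write
$$B=B_0-B_1,\qquad B_0,B_1\ne0,$$
where the monomials of $B_0$ have size $1$ and those of $B_1$ have size at most some $\delta<1$. In a product, the largest sizes multiply, and so do the smallest. Hence every nonzero multiple of $B$ contains monomials of two different sizes.

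Fix a positive integer $s$ with
$$\delta^{s/2}\,C^{[K:\mathbb Q]+1}<1.\tag{4}$$
Let $V_D$ be the $K$-span of all products of $D$ monomials of $B_0$. Its dimension grows at most polynomially in $D$, so we can fix $D$ with
$$m:=\dim V_{D+s}\le2\dim V_D.$$
Put $Q=A\,(B_0^s-B_1^s)/(B_0-B_1)\in R$. For $X\in V_D$ we have $XB_0^s\in V_{D+s}$, and for good $n$,
$$z_n\,(XB_0^s)[n]-(XQ)[n]=z_n\,(XB_1^s)[n].\tag{5}$$

Let $X_1,\dots,X_m$ be the monomials spanning $V_{D+s}$; they have size $1$. Let $X_{m+1},\dots,X_T$ be the distinct monomials occurring in elements of $QV_D$. Write $X_i[n]=n^{l_i}\theta_i^n$, and for good $n$ define
$$\phi_i(n)=z_nX_i[n]\quad(i\le m),\qquad \phi_i(n)=X_i[n]\quad(i>m).$$

*A nonzero determinant.* We have $B[n]\phi_i(n)=W_i[n]$, where $W_i=AX_i$ for $i\le m$ and $W_i=BX_i$ for $i>m$. The $W_i$ are linearly independent over $K$. Indeed, if $AX+BY=0$ with $X\in V_{D+s}$, then $B\mid X$. All monomials of $X$ have size $1$, so $X=0$, and then $Y=0$.

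The sequences $W_i[n]$ are therefore linearly independent on $\mathcal P$. Choose multiples $j_1,\dots,j_T\ge0$ of $M$ with $\det(W_i[a+j_k])\ne0$. The sequence $n\mapsto\det(W_i[n+j_k])$ then comes from a nonzero element of $R$. By $(*)$, there are infinitely many $n\in\mathcal P$ for which all the $n+j_k$ are good and
$$\Delta_n:=(\theta_1\cdots\theta_T)^{-n}\det\bigl(\phi_i(n+j_k)\bigr)_{1\le i,k\le T}\ne0.$$
We estimate $\Delta_n$ for large such $n$. The $O(1)$ terms are independent of $n$.

*Lower bound.* The number $\Delta_n$ is the determinant with entries $z_{n+j_k}(n+j_k)^{l_i}\theta_i^{j_k}$ in the first $m$ rows and $(n+j_k)^{l_i}\theta_i^{j_k}$ in the others. So a fixed positive integer multiple of $\Delta_n$ is an integer of $K$, with conjugates of modulus at most $n^{O(1)}C^{mn}$. By Liouville's inequality,
$$|\Delta_n|_w\ge n^{-O(1)}\,C^{-[K:\mathbb Q]mn}.$$

*Upper bound.* In $\det(\phi_i(n+j_k))$, replace $X_1,\dots,X_m$ by a basis of $V_{D+s}$ that contains a basis of $B_0^sV_D$. This multiplies the determinant by a nonzero constant. At least $m/2$ rows now come from elements $XB_0^s$ with $X\in V_D$. By (5), subtracting combinations of the last $T-m$ rows turns their entries into $z_{n+j_k}(XB_1^s)[n+j_k]$.

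Up to factors $n^{O(1)}$, the $w$-absolute values of the entries are then at most

- $C^n\delta^{sn}$ in these rows;
- $C^n$ in the rest of the first $m$ rows;
- $|\theta_i|_w^n$ in row $i$, for $i>m$.

Since $|\theta_i|_w=1$ for $i\le m$, we obtain
$$|\Delta_n|_w\le n^{O(1)}\,C^{mn}\delta^{smn/2}.$$
For large $n$ the two bounds contradict (4).

**Case 2: up to a unit, $B$ is a nonconstant polynomial in $x$.**

This case is classical. Assume $B\in K[x]$, and enlarge $K$ to contain a root $\xi$ of $B$. Write $A=\sum A_{\mathbf a}(x)y^{\mathbf a}$, with $T$ terms. By coprimality, some $A_{\mathbf a}(\xi)$ is nonzero.

Choose a prime $\mathfrak p$ of $K$ with residue field $\mathbb F_p$, where $p\nmid M$. For large $p$, the number $\xi$ and all coefficients of $A$ and $B$ are $\mathfrak p$-integral. Moreover the $\gamma_i$, the nonzero $A_{\mathbf a}(\xi)$, and the differences between the $T$ numbers $\gamma^{M\mathbf a}$ are $\mathfrak p$-units.

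By $(*)$ there is $n\equiv\xi\pmod{\mathfrak p}$ such that $n+kpM$ is good for $0\le k<T$. Since $\mathfrak p$ divides $B[n+kpM]$, it divides $A[n+kpM]$. Using $\gamma_i^p\equiv\gamma_i$, we get
$$\sum_{\mathbf a}A_{\mathbf a}(\xi)\gamma^{n\mathbf a}\,(\gamma^{M\mathbf a})^k\equiv0\pmod{\mathfrak p}\qquad(0\le k<T).$$
This Vandermonde system forces every $A_{\mathbf a}(\xi)\equiv0\pmod{\mathfrak p}$, a contradiction. ∎

Lemma 2 contains the Hadamard quotient theorem for integer sequences: if $a_n$ and $b_n\ne0$ are integer linear recurrences and $b_n\mid a_n$ for all $n$, then $a_n/b_n$ is a linear recurrence. To see this, apply the lemma on each residue class modulo the number of roots of unity in the group generated by the roots of both sequences.

## 3. Factorisation over $\overline{\mathbb Q}$

Let $(u_n)$ be an LDS of period $M$. We may assume that it is not identically zero. Write $\Gamma=\mu_M\times\langle\gamma_1,\dots,\gamma_r\rangle$ with the $\gamma_i$ multiplicatively independent. Then $u_n=U_n[n]$, where $U_n\in R$ depends only on $n\bmod M$.

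Let $\mathcal B$ contain one vector from each pair $\pm\mathbf b$ of primitive vectors in $\mathbb Z^r$. A primitive vector is part of a basis of $\mathbb Z^r$. Hence the elements $1-\rho y^{\mathbf b}$, with $\mathbf b\in\mathcal B$ and $\rho\ne0$, are irreducible in $R$. They are pairwise non-associate.

Each $\sigma\in G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes the $\alpha_i$, so it induces an automorphism of $\Gamma/\mu_M\cong\mathbb Z^r$. Thus for $\eta=\gamma^{\mathbf b}$ with $\mathbf b\in\mathcal B$ we can write, uniquely,
$$\sigma\eta=\zeta\,(\sigma*\eta)^{\epsilon},\qquad \zeta\in\mu_M,\quad\epsilon=\pm1,\quad\sigma*\eta=\gamma^{\mathbf b'},\ \mathbf b'\in\mathcal B.\tag{6}$$
This defines an action $*$ of $G$ on $\{\gamma^{\mathbf b}:\mathbf b\in\mathcal B\}$.

**Proposition 3.** *There is a finite set $\mathcal E\subset\{\gamma^{\mathbf b}:\mathbf b\in\mathcal B\}$, stable under $*$, such that*
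$$u_n=c_n\,n^{e_n}\lambda_n^n\prod_{\eta\in\mathcal E}\ \prod_{\rho\in Z_n(\eta)}(1-\rho\eta^n).\tag{7}$$
*Here $c_n\in\overline{\mathbb Q}$, $e_n\in\mathbb Z_{\ge0}$, $\lambda_n\in\Gamma$ and the finite multisets $Z_n(\eta)$ of roots of unity depend only on $n\bmod M$. For each $\eta\in\mathcal E$, the following hold.*

*(a) Let $m_n(\rho)$ be the multiplicity of $\rho$ in $Z_n(\eta)$. Then $e_n\le e_{jn}$ and $m_n(\rho)\le m_{jn}(\rho^j)$ for all $n,j\ge1$.*

*(b) The multisets $\Theta_n(\eta)=\{\rho\eta^n:\rho\in Z_n(\eta)\}$ satisfy $\sigma\Theta_n(\eta)=\Theta_n(\sigma*\eta)^{\epsilon}$, with $\epsilon$ as in (6).*

*(c) The polynomials $\ell_n(t)=\prod_{\rho\in Z_n(\eta)}(1-\rho t^n)$ have the form (1) with modulus $M$.*

*Proof.* Fix $j$. When $u_n\ne0$, the integer $u_{jn}/u_n$ has absolute value at most $|u_{jn}|\le C^n$, for a suitable $C$. Lemma 2, applied on each class modulo $M$, gives
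$$U_n(x,y)\ \big|\ U_{jn}(jx,y^j),\qquad y^j=(y_1^j,\dots,y_r^j).\tag{8}$$
If $U_n=0$, then $u_{jn'}=0$ for all $n'\equiv n\pmod M$, so $U_{jn}=0$ by $(*)$.

Suppose that $U_n=\sum p_{\mathbf a}(x)y^{\mathbf a}\ne0$, and let $(x_0,y_0)\in\overline{\mathbb Q}\times(\overline{\mathbb Q}^{\,*})^r$ be a zero of $U_n$. Taking $j=1+kM$ in (8) gives
$$\sum_{\mathbf a}p_{\mathbf a}\bigl((1+kM)x_0\bigr)\,y_0^{\mathbf a}\,(y_0^{M\mathbf a})^k=0\qquad(k\ge0).$$
By independence, either $x_0=0$ or two of the numbers $y_0^{M\mathbf a}$ coincide. By the Nullstellensatz, every irreducible factor of $U_n$ divides
$$x\prod_{\mathbf a\ne\mathbf a'}\bigl(1-y^{M(\mathbf a-\mathbf a')}\bigr).$$
Up to a unit, it is therefore $x$ or $1-\rho y^{\mathbf b}$, with $\mathbf b\in\mathcal B$ and $\rho$ a root of unity. Let $\mathcal E$ be the set of $\gamma^{\mathbf b}$ that arise. This proves (7) on the classes where $U_n\ne0$. We first prove (a) and (b) on those classes.

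(a) The substitution $y\mapsto y^j$ turns $1-\rho'y^{\mathbf b}$ into $\prod_{\rho^j=\rho'}(1-\rho y^{\mathbf b})$. Now compare the multiplicities of $x$ and of $1-\rho y^{\mathbf b}$ on the two sides of (8).

(b) Apply $\sigma$ to (7) on a class $n\equiv a\pmod M$. The left side is unchanged. The factor $1-\rho\eta^n$ becomes $1-\sigma(\rho)\zeta^a(\sigma*\eta)^{\epsilon n}$. Up to a unit of $R$, this is $1-\rho'(\sigma*\eta)^n$, where $\rho'(\sigma*\eta)^n=\sigma(\rho\eta^n)^\epsilon$. We have obtained a second factorisation of $U_a$. Unique factorisation gives (b), and shows that $\mathcal E$ is stable.

Fix a multiple $L$ of $2M$ such that every $\rho$ occurring so far lies in $\mu_L$. Fix an integer $h_0$ bounding all the $e_n$ and all the multiplicities so far. On the classes where $U_n=0$, put $c_n=0$, $\lambda_n=1$ and $e_n=h_0$, and let each $Z_n(\eta)$ consist of $h_0$ copies of $\mu_L$. Since $U_n=0$ implies $U_{jn}=0$, statements (7), (a) and (b) now hold for all $n$.

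(c) For $d\mid M$, $\zeta\in\mu_M$ and $s\ge1$, define
$$h(d,\zeta,s)=\min\{m_{n'}(\rho'):\ d\mid n',\ \rho'^{\,s}=\zeta^{n'}\}.$$
This is monotone in $d$ under divisibility, and it vanishes for $s>|Z_d(\eta)|$. Fix $n$ and put $d=(n,M)$. We have
$$1-(\zeta t^s)^n=\prod_{\rho^s=\zeta^n}(1-\rho t^n),$$
and the factors $1-\rho t^n$ are pairwise coprime. So the lcm in (1) divides $\ell_n$.

Conversely, let $\rho\in Z_n(\eta)$, and let $s$ be the order of $\rho^{M/d}$. Then $\rho^s\in\mu_{M/d}$, so $\rho^s=\zeta^n$ for some $\zeta\in\mu_M$. It suffices to show that $h(d,\zeta,s)\ge m_n(\rho)$.

Suppose that $d\mid n'$ and $\rho'^{\,s}=\zeta^{n'}$. Choose $j\ge1$ with $jn\equiv n'\pmod M$. Then $\rho'/\rho^j$ is an $s$th root of unity, hence a power of $\rho^{M/d}$. Adding a multiple of $M/d$ to $j$, we get $\rho'=\rho^j$, still with $jn\equiv n'\pmod M$. Now (a) gives $m_{n'}(\rho')\ge m_n(\rho)$. ∎

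## 4. Grouping conjugate factors

We first record the $p$-adic behaviour of the sequences (3).

**Lemma 4.** *Define $v_n$ by (3), assuming of $H$ only that it satisfies (2). Then $(v_n)$ is a division sequence of nonzero algebraic integers. For each $n$ and each $p$-adic absolute value on $\overline{\mathbb Q}$, there is $k_0\ge1$ such that $|v_{n+kN}|_p=|v_n|_p$ whenever $k\ge0$ is a multiple of $k_0$.*

*Proof.* Put $\eta=\alpha/\beta$. By (2), $|q|_p=\prod_{\sigma\in H}\max(|\sigma\alpha|_p,|\sigma\beta|_p)$. Also, $F_n$ is a root of unity times a product of factors $Y-\rho X$ with $\rho$ a root of unity. Therefore
$$|v_n|_p=\prod_{\sigma\in H,\ |\sigma\eta|_p=1}|\sigma(f_n(\eta))|_p.$$
The polynomials $f_m$ and $f_n/f_m$ (for $m\mid n$) have algebraic integer coefficients, so $0<|v_n|_p\le|v_m|_p\le1$.

Finally, $f_n(t)=\pi_n(t)P_n(t^n)$, where the polynomials $\pi_n$ and $P_n$ depend only on $n\bmod N$. If $|\sigma\eta|_p=1$, then $(\sigma\eta)^{k}$ is as close to $1$ as we wish for all sufficiently divisible $k$. The last assertion follows by continuity. ∎

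From now on, $N=2M$. Write $a_n\sim b_n$ if $a_n/b_n$ is a nonzero geometric progression on each class modulo $N$. Put
$$\Pi_n(\eta)=\prod_{\theta\in\Theta_n(\eta)}(1-\theta)\neq0.$$

**Proposition 5.** *For each orbit $O$ of $G$ in $\mathcal E$, there is a polynomially generated LDS $(v_n)$ of modulus $N$, whose lcm has modulus $M$, such that $v_n\sim\prod_{\eta\in O}\Pi_n(\eta)$.*

*Proof.* Fix $\eta\in O$, and let $Z_n$, $\Theta_n$, $\ell_n$ refer to this $\eta$. By (6), the stabiliser of $\eta$ under $*$ is the group fixing $K_0=\mathbb Q(\eta^M+\eta^{-M})$. So $g:=[K_0:\mathbb Q]=|O|$.

*Step 1: a symmetric product.* Given $n$, put $d=(n,N)$. Let $j$ be the least positive integer coprime to $L$ with $jd\equiv n\pmod N$. It exists because $(n/d,N/d)=1$, and it is odd. Apply Proposition 3(a) to $j$ and to an inverse of $j$ modulo $L$. This gives $Z_n=\{\rho^j:\rho\in Z_d\}$. Hence
$$\Theta_n=\{\theta^j\omega^2:\theta\in\Theta_d\},\qquad\text{where }\omega=\eta^{(n-jd)/2}.$$
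Because $N=2M$, the number $\omega$ is a power of $\eta^M$. Consider
$$S_n=\prod_{\theta\in\Theta_d}\frac{(1-\theta)(1-\theta^j\omega^2)}{\theta^{(j+1)/2}\,\omega}.$$
Each factor is unchanged under $(\theta,\omega)\mapsto(\theta^{-1},\omega^{-1})$. If $\sigma$ fixes $K_0$, then $\sigma\omega=\omega^\epsilon$ by (6), and $\sigma\Theta_d=\Theta_d^{\,\epsilon}$ by Proposition 3(b). Therefore $S_n\in K_0$.

Define
$$\pi_n(t)=\ell_d(t)\prod_{\rho\in Z_d}\rho^{-(j+1)/2},\qquad f_n=\pi_n\ell_n,\qquad\nu_n=\frac{n+d}2\,|Z_d|\in\mathbb Z.$$
Then $(\pi_n)$ is a division sequence of period $N$. By Proposition 3(c), $(f_n)$ has the form required in §1. Moreover
$$\deg f_n=2\nu_n,\qquad S_n=\eta^{-\nu_n}f_n(\eta).$$

*Step 2: the choice of $\alpha$, $\beta$ and $H$.* In a sufficiently large number field, write $(\eta)=\mathfrak a/\mathfrak b$ with $\mathfrak a,\mathfrak b$ coprime integral ideals. The polynomial $f_n$ has integral coefficients, and its leading and constant coefficients are units. So the denominator ideal of $S_n$ is exactly $(\mathfrak{ab})^{\nu_n}$. Since $S_n\in K_0$, this ideal comes from an ideal of $K_0$. The same is then true of $(\mathfrak{ab})^\nu$, where $\nu=\gcd_n\nu_n\ge1$. Let the positive integer $c$ be the norm of that ideal of $K_0$.

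We claim that some monic polynomial in $\mathbb Z[X]$ of degree $g$, irreducible over $K_0$, has roots $b_1,\dots,b_g$ with product $c$. Take a prime of $K_0$ with residue field $\mathbb F_p$, where $p\nmid c$. The field $\mathbb F_{p^g}$ has $1+p+\dots+p^{g-1}$ elements of norm $c$, more than lie in its proper subfields. So one of them has degree $g$. Lift its minimal polynomial to a monic integer polynomial with constant term $(-1)^gc$. The lift is irreducible modulo our prime, which proves the claim.

We can therefore extend the $g$ embeddings of $K_0$ to elements $\sigma_1,\dots,\sigma_g\in G$ with $\sigma_ib_1=b_i$. Let $H=\{\sigma_1,\dots,\sigma_g\}$. Choose $\alpha,\beta$ with $\alpha/\beta=\eta$ and $(\alpha\beta)^\nu=b_1$.

Since $(\alpha\beta)=(\alpha,\beta)^2\mathfrak{ab}$, we have $(\alpha,\beta)^{2\nu}=(b_1)(\mathfrak{ab})^{-\nu}$. Taking the product over $H$ gives (2) with $q=1$. Also $F_n(\alpha,\beta)=(\alpha\beta)^{\nu_n}S_n$, so
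$$v_n=\prod_{\sigma\in H}\sigma\bigl(F_n(\alpha,\beta)\bigr)=c^{\nu_n/\nu}\operatorname{Norm}_{K_0/\mathbb Q}(S_n)\in\mathbb Q.$$
By Lemma 4, $(v_n)$ is a division sequence of rational integers.

Proposition 3(b) gives
$$\sigma\bigl(F_n(\alpha,\beta)\bigr)\sim\Pi_n(\sigma*\eta)\qquad(\sigma\in G).\tag{9}$$
As $\sigma$ runs through $H$, the element $\sigma*\eta$ runs once through $O$. So $v_n\sim\prod_{\eta'\in O}\Pi_n(\eta')$. In particular, $(v_n)$ is a linear recurrence.

*Step 3: $H$ has minimal size.* Suppose that a nonempty finite set $H'$ also makes the product rational for all $n$. By (9),
$$\prod_{\sigma\in H'}\Pi_n(\sigma*\eta)\sim\prod_{\sigma\in H'}\Pi_n(\sigma'\sigma*\eta)\qquad(\sigma'\in G).$$
Restrict to a class modulo $N$ on which $Z_n$ is nonempty. Both sides come from elements of $R$. By independence, the geometric progression relating them comes from a unit of $R$. Unique factorisation shows that $H'*\eta$ is stable under $G$. So $H'*\eta=O$, and $|H'|\ge g$. ∎

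## 5. Proof of Theorem 1

Let $w_n$ be the product of the sequences given by Proposition 5, one for each orbit in $\mathcal E$. Put $d=(n,M)$. Modulo $M$, each of $n$ and $d$ is a multiple of the other. So Proposition 3(a) gives $e_n=e_d$, and also $e_d\le e_D$ for $d\mid D$. Thus $(n/d)^{e_d}$ is a power LDS of modulus $M$. By (7),
$$u_n=\kappa_a\,\tau_a^k\,(n/d)^{e_d}\,w_n\qquad(n=a+kN,\ 1\le a\le N,\ k\ge0)\tag{10}$$
for some constants $\kappa_a,\tau_a$. If $U_a\ne0$ they are nonzero, and taking $k=0,1$ shows that they are rational.

It remains to show that the $\tau_a$ define an exponential LDS. Suppose that $b\equiv ja\pmod N$ and $U_a,U_b\ne0$. Fix a prime $p$. Let $n=a+kN$, where $k\to\infty$ through the multiples of a sufficiently divisible integer. By Lemma 4, the numbers $|w_n|_p$ and $|w_{jn}|_p$ are then constant, and so is $|n|_p$. Hence $u_n\in\mathbb Z$ and $u_n\mid u_{jn}$ give
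$$0\le\operatorname{ord}_pu_n=k\operatorname{ord}_p\tau_a+O(1)\ \le\ \operatorname{ord}_pu_{jn}=jk\operatorname{ord}_p\tau_b+O(1).$$
Therefore $0\le\operatorname{ord}_p\tau_a\le j\operatorname{ord}_p\tau_b$. The case $j=1$ shows that each such $\tau_a$ is an integer, and the general case gives $\tau_a\mid\tau_b^{\,j}$.

If $U_a=0$, take $\kappa_a=0$, and let $\tau_a$ be the product of all the $\tau_{a'}$ with $U_{a'}\ne0$. Since $U_a=0$ implies $U_{ja}=0$, the condition $\tau_a\mid\tau_b^{\,j}$ now holds whenever $b\equiv ja\pmod N$. So (10) is the required factorisation. ∎

## 6. The modulus $2M$ is needed

Let
$$u_n=\frac{(1+\sqrt{-5})^n-(1-\sqrt{-5})^n}{2\sqrt{-5}}=1,\ 2,\ -2,\ -16,\ -20,\ \dots$$
This is a Lucas sequence, hence an LDS. Each root is divisible by a prime above $3$ that does not divide the other. So the roots are multiplicatively independent, and $M=1$.

We have $u_{n+4}=-8u_{n+2}-36u_n$. Hence $s_i=u_{2i+1}/2^i$ satisfies
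$$s_0=1,\qquad s_1=-1,\qquad s_{i+2}=-4s_{i+1}-9s_i.$$
Every $s_i$ is odd, so $\operatorname{ord}_2u_{1+k}=k/2$ for even $k$.

A factorisation with modulus $1$ would read $u_n=\kappa\,\tau^{n-1}n^e\,w_n$, with $\tau\in\mathbb Z$ and $w_n$ a product of polynomially generated LDS's. By Lemma 4, it would give $\operatorname{ord}_2u_{1+k}=k\operatorname{ord}_2\tau$ for all sufficiently divisible $k$. Then $\operatorname{ord}_2\tau=1/2$, which is impossible. So $2M$ cannot be replaced by $M$ in Theorem 1.
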